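# The triviality bound on the Higgs mass with a light radion: closed form and large-N solution

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the triviality bound on the Higgs mass in the Randall-Sundrum model with a light stabilized radion of vev $f$. We first compute the one-loop running of $m_h^2/2v^2$ for minimal curvature coupling, exactly in $v/f$. The leading radion term is twenty times smaller than the one used so far. We then sum the leading logarithms of the Higgs self coupling to order $v^2/f^2$ and obtain the bound in closed form, for any curvature coupling $\xi$ and any ultraviolet boundary condition. The turnover of the bound near $f=3$ TeV reported in the literature is absent. Finally we solve the system with $N\to\infty$ Higgs components, to all orders in the self coupling and in $v/f$ and with the Kaluza-Klein modes retained. This gives a sharp nonperturbative bound, which a light radion raises.

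## 1. Introduction

The Higgs boson has been found at 125 GeV [1], so the triviality bound no longer guides a search. It remains the basic limit on how strongly coupled a scalar sector with a given cutoff can be. The self coupling $\lambda$ grows with energy, and the requirement $\lambda(\Lambda)\le\lambda_0$ gives an upper bound on $m_h$ [2]. In the Standard Model (SM) this bound falls as the cutoff $\Lambda$ is raised. We call $\lambda(\Lambda)=\lambda_0$ the ultraviolet boundary condition (UVBC).

The stabilized Randall-Sundrum model [3] contains a light scalar, the radion $\phi$, with vev $f=\langle\phi\rangle$. Mahanta and Das [4] studied its effect on the bound for $\Lambda=f$ and $\xi=0$. They used the beta function of [5],

$$\beta_{rad}(\lambda)=\frac1{8\pi^2}\left[402\frac{\lambda^2v^2}{f^2}+144\frac{\lambda^2v^4}{f^4}+5\frac{\lambda m_\phi^2}{f^2}\right], \tag{1}$$

and found that the bound turns over at $f\approx3$ TeV and drops steeply below 1 TeV. The same beta function has been used to put lower limits on $f$ [5]. Other theoretical limits on this system come from tree-level unitarity, with the radion [6] or with the Kaluza-Klein (KK) gravitons [7]. A recent effective theory of the dilaton obtains the one-loop running in the limit where the dilaton does not propagate [8]. We know of no later calculation of the triviality bound with a dynamical radion.

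In this paper we replace (1), extend the bound to all $\xi$, and remove, at large $N$, the reliance on perturbation theory and on the decoupling of the KK modes. The results are eqs. (6), (13) and (20).

The tools are known. We use the covariant one-loop formula of [9] and the dimension-six anomalous dimensions of [10]. The effect of such operators on Higgs mass bounds was studied in [11]. Section 4 builds on the large-$N$ treatment of the Higgs sector [12] and on the resummation of curvature couplings in Higgs inflation [13].

## 2. The beta function for the radion + SM system

The induced metric on the visible brane is $(\phi/f)^2\eta_{\mu\nu}$. We rescale each SM field by its Weyl weight, which removes the radion from the gauge and Yukawa terms. With

$$X=H^\dagger H,\qquad \epsilon=1-6\xi,\qquad \gamma=v/f,$$

the scalar Lagrangian is [14]

$$\mathcal L=\tfrac12(\partial\phi)^2+|DH|^2+\epsilon X\frac{\Box\phi}{\phi}-\lambda\Big(X-\frac{v_0^2\phi^2}{2f^2}\Big)^2-U(\phi). \tag{2}$$

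Here $U'(f)=0$, $U''(f)=m_\phi^2$, and $v_0=v$ at tree level. We always adjust $U$ so that $f$ is the true vev. The couplings of the radion to the trace anomaly already carry a loop factor, so they do not enter the one-loop divergences or the leading logarithms. As in [4], Sections 2 and 3 omit the KK modes and assume that (2) holds at $\mu=\Lambda$.

Eq. (1) was extracted from the off-shell four-Higgs vertex. In a theory with derivative couplings this vertex changes under field redefinitions and does not by itself determine $m_h$. We therefore compute the running of the invariant

$$\bar\lambda=m_h^2/2v^2,$$

where $v$ is the Goldstone decay constant.

Let a dot denote $16\pi^2\,\mu\, d/d\mu$. For scalars with field-space metric $G_{ij}$ and potential $V$, the one-loop divergences [9] give

$$\dot V=\tfrac12\nabla_i\nabla_jV\,\nabla^i\nabla^jV,\qquad \dot G_{kl}=-2R_{ikjl}\nabla^i\nabla^jV, \tag{3}$$

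with positive curvature for a sphere. The remaining divergences contain four differentiated fields and do not affect masses.

Take $\xi=0$ and write the four real components of $\sqrt2H$ as $\phi\,\theta^i$. The metric and potential become

$$d\phi^2+\phi^2d\theta^id\theta^i,\qquad V=\phi^4W(\theta)+U(\phi),\qquad W=\tfrac\lambda4(\theta^2-\gamma^2)^2,$$

with $\theta=|\vec\theta|$. This field space is a cone. Its sectional curvature is $-1/\phi^2$ for angular planes and zero for planes containing the $\phi$ direction.

Let $L$ be the angular direction along $\vec\theta$ and $T$ any of the three others. At $\phi=f$ the Hessian in an orthonormal frame is

$$V_{\phi\phi}=12f^2W+m_\phi^2,\qquad V_{\phi L}=3f^2W',$$
$$V_{LL}=f^2(W''+4W),\qquad V_{TT}=f^2(W'/\theta+4W).$$

Up to a constant, (3) then gives

$$\dot W=72W^2+12\frac{m_\phi^2}{f^2}W+9W'^2+\tfrac12(W''+4W)^2+\tfrac32\Big(\frac{W'}\theta+4W\Big)^2. \tag{4}$$

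At the minimum $\theta_0=\gamma$ we have $W=W'=0$, $W''=2\lambda\gamma^2$, $W'''=6\lambda\gamma$ and $W''''=6\lambda$. Differentiating (4) there,

$$\dot W'=12\lambda^2\gamma^3,\qquad \dot W''=60\lambda^2\gamma^2+88\lambda^2\gamma^4+24\lambda\gamma^2m_\phi^2/f^2.$$

The minimum moves at the rate $\dot\theta_0=-\dot W'/W''=-6\lambda\gamma$. The normalizations of the kinetic terms, initially equal to one, run as

$$\dot G_L=6V_{TT}/f^2=0,\qquad \dot G_T=2(V_{LL}+2V_{TT})/f^2=4\lambda\gamma^2 .$$

There is no tree-level mixing at $\xi=0$, so to one loop $m_h^2=f^2W''(\theta_0)/G_L$ and $v^2=f^2G_T\theta_0^2$. Hence

$$\frac{\dot{\bar\lambda}}{\bar\lambda}=\frac{\dot W''+W'''\dot\theta_0}{W''}-\frac{2\dot\theta_0}{\theta_0}-\dot G_L-\dot G_T=24\lambda+40\lambda\gamma^2+12\frac{m_\phi^2}{f^2}. \tag{5}$$

The top loop depends only on the rescaled $H$. It renormalizes $\lambda$ as in the SM and shifts $v_0$, $U$ and $\xi$. These shifts do not change $\bar\lambda$, because the mixing is proportional to $\xi$ and so $\bar\lambda=\lambda+O(\xi^2)$ at tree level. With the gauge couplings switched off we obtain

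$$\boxed{\;\beta(\bar\lambda)=\frac1{8\pi^2}\left[12\lambda^2+6\lambda g_t^2-3g_t^4+20\frac{\lambda^2v^2}{f^2}+6\frac{\lambda m_\phi^2}{f^2}\right]\;} \tag{6}$$

No expansion in $v/f$ has been made. The coefficients $(402,144,5)$ of (1) are replaced by $(20,0,6)$.

This comparison explains the turnover of [4]. Suppose $\beta\propto(b_0+b_1\gamma^2)\lambda^2$ and put $t=\ln(f/v)$. Then $1/\lambda(v)-1/\lambda_0$ is proportional to $(b_0+b_1e^{-2t})\,t$, which is monotonic exactly when $b_1/b_0\le e^2$. The ratio $402/9$ of [4] violates this condition and gives a maximum of the bound at $f\approx3.4$ TeV. The ratio in (6) is $5/3$.

However, (6) is only the slope at the scale where (2) holds. Running generates new operators, and we sum their effects next.

## 3. Determining the triviality bound for arbitrary $\xi$

Put $\phi=f+r$ and $m_H^2=2\lambda v_0^2$, and expand (2) through order $1/f^2$. The derivative couplings of the radion are $\epsilon X\Box r/f-\epsilon Xr\Box r/f^2$. Both are removed by

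$$r\to r+\epsilon X/f-\epsilon rX/f^2 .$$

What remains is

$$\mathcal L=\mathcal L_{SM}(\lambda')+C\,X\Box X+C_HX^3+\tfrac12(\partial r)^2-\tfrac12m_\phi^2r^2+\frac Af\,rX+\dots, \tag{7}$$

with the values at the cutoff

$$C_0=\frac{\epsilon^2}{2f^2},\qquad C_H=0,\qquad A=m_H^2-\epsilon m_\phi^2,\qquad \lambda'=\lambda_0-\frac{2\epsilon m_H^2-\epsilon^2m_\phi^2}{2f^2}. \tag{8}$$

The dots stand for a shift of $m_H^2$, terms in $r$ alone, and a term $r^2X$ with coefficient of order $({\rm mass})^2/f^2$.

At order $1/f^2$, a radion line in a graph with external SM fields either joins two $rX$ vertices or closes on one $r^2X$ vertex. Radion tadpoles cancel by the definition of $f$. Each such graph carries at least two powers of mass, so its overall divergence can only renormalize $m_H^2$ or the vacuum energy. The value of $m_H^2$ is fixed by $v$.

It follows that, at this order, the SM couplings run as in the SM effective field theory with the single initial coefficient $C_{H\Box}=C_0$. The coupling $A$ runs like $m_H^2$, since both multiply $X$. With the equations of [10], this determines the one-loop flow including all gauge and Yukawa couplings.

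Near the triviality bound $\lambda$ is the largest coupling. When the others are neglected, the equations of [10] close on

$$\dot\lambda'=24\lambda'^2+m_H^2(12C_H-32\lambda C),\qquad \dot m_H^2=12\lambda m_H^2,$$
$$\dot C=24\lambda C,\qquad \dot C_H=108\lambda C_H-160\lambda^2C. \tag{9}$$

Let $\lambda=\lambda_0y$ be the SM solution, so that a dot equals $24\lambda\,y\,d/dy$. Then $m_H^2$ and $A$ scale as $y^{1/2}$, and

$$C=C_0y,\qquad C_H=\tfrac83\lambda_0C_0\,(y^2-y^{9/2}).$$

The difference $\delta=\lambda'-\lambda_0y$ obeys $y\,d\delta/dy=2\delta-\tfrac43m_H^2(\Lambda)C_0y^4$. Its solution is

$$\delta=y^2\delta(\Lambda)+\tfrac23m_H^2(\Lambda)\,C_0\,(y^2-y^4). \tag{10}$$

We stop the running at $\mu=v$, as in [4]. There $y$ equals

$$x=\frac1{1+a\ln(\Lambda/v)},\qquad a=\frac{3\lambda_0}{2\pi^2},\qquad\text{and we define}\quad M^2=2\lambda_0xv^2 . \tag{11}$$

Thus $M$ is the SM bound, and $m_H^2(\Lambda)=M^2/\sqrt x$ at leading order.

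The mass follows from (7) at $\mu=v$. The term $X\Box X$ multiplies the Higgs kinetic term by $1-2Cv^2$, and $rX$ mixes the two scalars. For a radion lighter than the Higgs and not nearly degenerate with it,

$$m_h^2=(2\lambda'v^2-3C_Hv^4)(1+2Cv^2)+\frac{\gamma^2A^2}{M^2-m_\phi^2}. \tag{12}$$

In units of $\gamma^2$, the four corrections to $M^2$ are

$$2v^2\delta:\quad -2\epsilon M^2x^{3/2}+\epsilon^2m_\phi^2x^2+\tfrac23\epsilon^2M^2(x^{3/2}-x^{7/2}),$$
$$-3C_Hv^4:\quad -2\epsilon^2M^2(x-x^{7/2}),\qquad\qquad 2Cv^2M^2:\quad \epsilon^2M^2x,$$
$$\text{mixing}:\quad (M^2-\epsilon\sqrt x\,m_\phi^2)^2/(M^2-m_\phi^2).$$

Their sum gives the bound, at leading logarithmic accuracy and first order in $\gamma^2$:

$$\boxed{\;m_h^2=M^2\big[1+\gamma^2P(x)\big]+\gamma^2m_\phi^2\left[\frac{(1-\epsilon\sqrt x)^2M^2}{M^2-m_\phi^2}-\epsilon^2x(1-x)\right]\;} \tag{13}$$

$$P(x)=1-2\epsilon x^{3/2}+\epsilon^2\left(-x+\tfrac23x^{3/2}+\tfrac43x^{7/2}\right).$$

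There are two checks. At $x=1$ the shift is $36\xi^2\gamma^2M^4/(M^2-m_\phi^2)$, the known tree-level result [14]. At $\xi=0$ and first order in $1-x$, the shift is $-(1-x)\gamma^2(\tfrac53M^2+m_\phi^2)$. This reproduces both radion coefficients of (5), which were derived in different variables and without using (9).

The table lists (13) in GeV for $m_\phi=0$, $\Lambda=f$ and the two UVBCs of [4]. Each entry reads SM / $\xi=0$ / $\xi=1/6$. The first row is only formal, because there $m_h$ is comparable to the cutoff.

| $f$ (TeV) | $\lambda_0=\sqrt{4\pi}$ | $\lambda_0=2$ |
|---|---|---|
| 0.5 | 557 / 549 / 621 | 446 / 438 / 497 |
| 1 | 494 / 495 / 509 | 412 / 411 / 424 |
| 3 | 428 / 428 / 429 | 371 / 371 / 372 |
| 10 | 378 / 378 / 379 | 337 / 337 / 338 |

Several properties of (13) hold for every UVBC. In the first three we take $m_\phi=0$, $0\le\xi\le1/6$ and $\Lambda=f\ge2v$. We use

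$$P'=-3\epsilon\sqrt x+\epsilon^2\big(\sqrt x-1+\tfrac{14}3x^{5/2}\big)\le\tfrac53 .$$

Since $P(1)=(1-\epsilon)^2\ge0$, this also gives $P\ge-\tfrac53(1-x)$.

- **The largest allowed $\lambda_0$ gives the largest mass.** At fixed $f$ we have $m_h^2\propto(1-x)(1+\gamma^2P)$. The $x$ derivative of this is at most $-1+\tfrac{10}3\gamma^2<0$, and $x$ decreases with $\lambda_0$. So (13) is an upper bound.

- **The radion correction is uniformly small.** The coefficient of $\epsilon^2$ in $P$ is at most $x^{3/2}$, so $P$ decreases with $\epsilon$ on $[0,1]$. At $\epsilon=0$ it equals 1. At $\epsilon=1$,
$$P=(1-x)\big[1-\tfrac43x^{3/2}(1+x)\big]\ge(1-x)(1-\tfrac83x)\ge-\tfrac{25}{96}.$$
Therefore
$$-\tfrac{25}{96}\gamma^2\le m_h^2/M^2-1\le\gamma^2. \tag{14}$$
At $f=1$ TeV the radion can lower the bound on $m_h$ by less than 1% and raise it by at most 3%.

- **There is no turnover.** With $t=\ln(f/v)$ we have $dx/dt=-ax^2$ and $1-x=atx$. The lower bound on $P$ gives
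$$\frac d{dt}\big[x(1+\gamma^2P)\big]\le-ax^2\Big[1+\gamma^2(xP)'-\tfrac{10}3t\gamma^2\Big].$$
Put $w=\epsilon x^{3/2}$. Since $\epsilon^2x^{7/2}\ge w^3$,
$$(xP)'\ge1+(6w^3-5w)+\epsilon^2\big(\tfrac53x^{3/2}-2x\big)\ge1-1.76-0.43>-1.2 .$$
For $f\ge2v$ we have $\gamma^2\le\frac14$ and $t\gamma^2\le\frac14\ln2$. The square bracket then exceeds $1-0.30-0.58>0$. The bound decreases strictly with $f$ over the whole range studied in [4].

- **At conformal coupling all SM couplings can be kept.** For $\xi=1/6$, eq. (8) gives $C_0=0$, $\lambda'=\lambda_0$ and $A=m_H^2$. Hence
$$m_h^2=M^2\Big[1+\frac{\gamma^2M^2}{M^2-m_\phi^2}\Big],$$
where $M$ is now the SM bound computed with the top Yukawa and gauge couplings. Eq. (13) tends to the same form for every $\xi$ as $x\to0$.

## 4. The bound beyond perturbation theory

We now give the Higgs field $N$ real components $h$, with $X=h^2/2$, and drop the gauge and Yukawa couplings. We take $N\to\infty$ with $N\lambda_0$, $v^2/N$ and $f^2/N$ fixed, scaling the couplings of all KK modes in the same way. Only Higgs loops survive, and the bulk fields act at tree level.

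Up to brane diffeomorphisms, a fluctuation of the induced metric consists of a transverse traceless part and a Weyl factor $e^{2\tau}$. The massive gravitons couple to a conserved source only through the first part. Lorentz invariance forbids this part from mixing with scalars. The KK gravitons therefore drop out of the spin-0 singlet channel at this order, whatever their masses. The massless graviton is Planck suppressed and we ignore it.

The radion and the heavier KK scalars enter through $\tau=\sum_nr_n/f_n$, with $f_0=f$ and $m_0=m_\phi$. We assume that they couple to $h$ only through the metric. Eliminating them at fixed $\tau$ gives the quadratic term $sv^2\tau^2/2\Gamma$, where $s=p^2$ and

$$\Gamma(s)=\sum_n\frac{v^2}{f_n^2}\,\frac s{s-m_n^2}. \tag{15}$$

The brane terms are those of (2) with $\phi/f=e^\tau$. With an auxiliary field $\sigma$ they read

$$\tfrac12(\partial h)^2-\chi X+\tfrac12v^2e^{2\tau}\sigma+\frac{\sigma^2}{4\lambda_0},\qquad \chi=\sigma-\epsilon\,e^{-\tau}\Box e^\tau .$$

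The massless tadpole vanishes in dimensional regularization, so the vacuum is $\chi=\tau=0$, $h=(v,0,\dots,0)$.

Integrating out the Goldstone bosons adds $\frac N{64\pi^2}\,\chi^2\ln(-\Lambda^2/s)$. The scheme-dependent local terms $\chi\Box\tau$ and $(\Box\tau)^2$ are subtracted. This defines $\lambda_0$ and $\xi$ at the scale $\Lambda$, with no curvature-squared term there. The radial mode appears as $\frac12s\,\delta h^2-v\chi\,\delta h$, and eliminating it gives $-v^2\chi^2/2s$.

Define

$$z=\frac s{2\lambda_0v^2},\qquad \ell(s)=\frac{Ns}{32\pi^2v^2}\ln\frac{\Lambda^2}s .$$

Using $\sigma=\chi-\epsilon s\tau+\epsilon(\partial\tau)^2+\dots$, the full quadratic action for $s>0$ is

$$\frac{v^2}{2s}\Big[(\ell+z-1)\chi^2+2(1-\epsilon z)\,\chi\,s\tau+\Big(\frac1\Gamma-\epsilon+\epsilon^2z\Big)(s\tau)^2\Big]+\frac{iN}{64\pi}\chi^2 . \tag{16}$$

In the spin-0 channel the Goldstone bosons couple only to $\chi$. Eliminating $\tau$ gives the exact leading-order amplitude $\mathcal A$ for $\pi_a\pi_a\to\pi_b\pi_b$ in this channel:

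$$-\frac1{\mathcal A}=\frac{v^2}s\,\big[\ell-1-\Phi(z,\Gamma)\big]+\frac{iN}{32\pi}, \tag{17}$$

$$\Phi(z,\Gamma)=\frac{\Gamma(1-\epsilon z)^2}D-z,\qquad D=1-\epsilon\Gamma+\epsilon^2\Gamma z .$$

The partial wave $N\mathcal A/32\pi$ satisfies elastic unitarity exactly. We define the Higgs mass as the energy at which its phase shift is $90^\circ$:

$$F(s)\equiv\ell(s)-1-\Phi\big(s/2\lambda_0v^2,\Gamma(s)\big)=0\qquad\text{at } s=m_h^2. \tag{18}$$

Without the loop term $\ell$, this is the tree-level equation for the mixed scalar masses.

We look for the root in the interval $I$ defined by

$$m_\phi^2<s<\min(m_1^2,\ \Lambda^2/e),\qquad \Gamma(s)\ge0,\qquad \epsilon\Gamma(s)<1 .$$

These conditions say that the Higgs lies above the radion and below the other scalars and the cutoff, that the radion dominates (15), and that the mixing is not too large. On $I$, $\ell$ increases with $s$, $\Gamma$ does not increase, and $D>0$ for all $z\ge0$. Direct differentiation gives

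$$\frac{\partial\Phi}{\partial z}=-\frac1{D^2}<0,\qquad \frac{\partial\Phi}{\partial\Gamma}=\frac{(1-\epsilon z)^2}{D^2}\ge0 . \tag{19}$$

So $F$ increases strictly with $s$ and decreases with $\lambda_0$. The root in $I$, when it exists, is unique and grows with $\lambda_0$. Thus (18) is the exact triviality bound for each UVBC.

Since $z\ge0$, eq. (19) also gives

$$\ell(m_h^2)\le1+\Phi(0,\Gamma)=1+\frac\Gamma{1-\epsilon\Gamma}.$$

The heavier scalars contribute negatively to (15) on $I$, so $\Gamma\le\gamma^2s/(s-m_\phi^2)$. Therefore, for every $0<\lambda_0\le\infty$ and every KK spectrum,

$$\boxed{\;\frac{Nm_h^2}{32\pi^2v^2}\,\ln\frac{\Lambda^2}{m_h^2}\;\le\;1+\frac{v^2}{f^2\,(1-m_\phi^2/m_h^2)-(1-6\xi)\,v^2}\;} \tag{20}$$

whenever the last denominator is positive. For $f\to\infty$ this reduces to the large-$N$ bound of the SM [12]. The solution has three further properties.

- **The bound is sharp.** Equality holds for $\lambda_0=\infty$ with the heavier scalars decoupled, provided the cutoff is high enough for the root to lie in $I$. This limiting theory has no spin-0 singlet tachyon below the cutoff if $\epsilon\gamma^2<1$. Indeed, at $s=-Q^2$ we have $0\le\Gamma\le\gamma^2$, and for $Q<\Lambda$
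$$-\frac1{\mathcal A}=\frac N{32\pi^2}\ln\frac{\Lambda^2}{Q^2}+\frac{v^2}{Q^2}\Big(1+\frac\Gamma{1-\epsilon\Gamma}\Big)>0 .$$

- **A light radion cannot lower the bound.** By (19), $\Phi(z,\Gamma)\ge\Phi(z,0)$. So for every $\xi$ and $\lambda_0$, the root in $I$ lies at or above the SM root. The small negative shift allowed by (14) is a finite-$N$ effect.

- **There is no turnover at any coupling.** For the radion alone, with $\Lambda=f$ and $m_\phi$ fixed, raising $f$ increases $\ell$ and decreases $\Gamma$. Both changes increase $F$, so the root decreases. This holds to all orders in $v/f$.

The KK gravitons can affect the spin-0 partial wave through crossed-channel exchange, which is the mechanism used in [7]. That effect is of relative order $1/N$ and is not included in (20).

## Conclusion

We have recomputed the radion contribution to the running of the Higgs self coupling in a form that is invariant under field redefinitions. The result (6) replaces the beta function behind the bound of [4] and the limits on $f$ in [5].

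The closed form (13) gives the triviality bound for any $\xi$ and any UVBC. For a massless radion and $0\le\xi\le1/6$, its square differs from the SM value by a fraction of at most $v^2/f^2$, and it has no turnover. The formula is a leading-logarithmic result at first order in $v^2/f^2$. Away from $\xi=1/6$ it neglects the gauge and Yukawa couplings, whose flow is fixed by (7) and (8) but has not been integrated here.

At large $N$ the bound (20) is exact in the self coupling and in $v/f$, includes the KK modes, and is sharp. It should not be read as a precise number for $N=4$, where the $1/N$ corrections are sizeable. Neither calculation shows the steep drop of the bound at low $f$ that had been attributed to a light radion.
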